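\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\zz{\mathbb Z}
\def\rr{\mathbb R}
\def\qq{\mathbb Q}
\def\cc{\mathbb C}

\title{On the existence of all phase-lock areas on two-torus:\\ a short proof of the Glutsyuk--Rybnikov theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $v$ be an analytic vector field on the circle that is not of the form $a\sin mx+b\cos mx+c$. A.~Glutsyuk and L.~Rybnikov proved that, for a suitable analytic periodic function $f$, every rational number is the rotation number of a phase-lock area of the family $\dot x=v(x)+A+Bf(t)$. We give a short elementary proof of their theorem. If some rotation number were never locked, the first variations of any two periodic solutions would satisfy a linear identity. Testing this identity on a nowhere differentiable forcing term gives a contradiction. The proof uses only the variational equation, Fourier series and Baire's theorem.
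\end{abstract}

\section{Introduction}

\subsection{Main result}

Let $v$ and $f$ be real analytic functions on the circle $S^1=\rr/2\pi\zz$. They define a family of differential equations on the two-torus,
\begin{equation}\label{fam}
\dot x=v(x)+A+Bf(t),\qquad (A,B)\in\rr^2.
\end{equation}
For sinusoidal $v$ and $f$ this is the standard model of an overdamped Josephson junction. Write $\rho(A,B)$ for the rotation number of (\ref{fam}). A level set $\{\rho=r\}$ that has interior points is called the {\it $r$-th phase-lock area}.

V.~M.~Buchstaber, O.~V.~Karpov and S.~I.~Tertychnyi \cite{BKT} discovered that for $v(x)=\sin x$ only integer rotation numbers can be locked. Yu.~S.~Ilyashenko, D.~A.~Ryzhov and D.~A.~Filimonov \cite{IRF} reproved this and showed that it is a phenomenon of infinite codimension. By a change of variable, for
\begin{equation}\label{mob}
v(x)=a\sin mx+b\cos mx+c,\qquad a,b,c\in\rr,\quad m\in\mathbb N,
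\end{equation}
all locked rotation numbers lie in $\frac1m\zz$, whatever $f$ is. A.~Glutsyuk and L.~Rybnikov showed that no other analytic field imposes a restriction of this kind.

\begin{theorem}[{\cite[theorem 1.3]{GR}}]\label{main}
For every analytic vector field $v$ on $S^1$ not of the form (\ref{mob}) one can find an analytic function $f:S^1\to\rr$ such that family (\ref{fam}) has an $r$-th phase-lock area for each $r\in\qq$.
\end{theorem}

The purpose of this paper is to give a short self-contained proof of Theorem \ref{main}.

\begin{remark}
Set $e_k(x)=e^{ikx}$, and write the Fourier series of a function $w$ as $\sum_k\widehat w(k)e_k$. Since $v$ is real, the hypothesis of the theorem means that
\begin{equation}\label{harm}
\widehat v(\pm l)\ne0,\quad \widehat v(\pm n)\neq0\qquad\text{for some integers } 0<l<n.
\end{equation}
We fix such $v$, $l$, $n$ for the rest of the paper.
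\end{remark}

\subsection{Plan of the paper and idea of the proof}

The proof in \cite{GR}, the only earlier one known to us, first reduces to fields with coprime harmonics. It shows that a Lie algebra built from $v$ is dense among smooth vector fields, and deduces that products of flows of $v$ and $\frac d{dx}$ are dense among orientation-preserving circle diffeomorphisms. These products are then deformed so that $v$ acts only in positive time, and are approximated by period maps of equations with sharply peaked forcing. We need none of these steps.

Subsection 1.3 recalls the textbook facts that we use. The proof is given in Section 2 and has three parts.

In Subsection 2.1 we fix $r=\frac pq$ and consider the constant $a(x_0,u)$ that must be added to a forcing term $u$ to make the point $x_0$ periodic with rotation number $r$. Phase-lock occurs as soon as this constant depends on $x_0$.

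In Subsection 2.2 we show that it does depend on $x_0$ for some {\it continuous} $u$. Otherwise a certain function $L_w(t)$, linear in a vector field $w$, would vanish identically for $w=1$. Its derivative is $L_{[v,w]}+uL_{w'}$, and for nowhere differentiable $u$ these two terms cannot cancel. So $L_w$ vanishes for many more fields $w$, including one for which it is visibly negative.

In Subsection 2.3 we pass to analytic forcing terms and treat all $r$ at once by Baire's theorem.

\begin{remark}
Two ideas are retained from \cite[subsections 2.2, 2.3]{GR}: commutators produce new Fourier harmonics, and one may continue analytically in the forcing term while keeping a point periodic. The formula for $\dot L_w$ is the classical rule for differentiating a switching function in control theory, see \cite{AS}. The use of an irregular signal to separate the terms of such a formula goes back to P.~Malliavin's proof of H\"ormander's theorem \cite{Mal}. Its deterministic versions are due to M.~Hairer and N.~Pillai \cite{HP} and to P.~Friz and A.~Shekhar \cite{FS}, and were applied to control problems by P.~Gassiat and F.~Suciu \cite{GS}. Our contribution is to apply an elementary form of this idea to a pair of periodic solutions. No result of these works is used below.
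\end{remark}

\subsection{Rotation numbers and the variational equation}

Let $C$ be the space of continuous $2\pi$-periodic functions $u:\rr\to\rr$, with the norm $\|u\|=\max|u|$. For $u\in C$ consider the equation
\begin{equation}\label{eq}
\dot x=v(x)+u(t),\qquad x\in\rr.
\end{equation}
Its {\it rotation number} is $\lim_{t\to+\infty}x(t)/t$, a limit that exists and is the same for all solutions \cite[p.~104]{Arn}.

Fix $r=\frac pq$ with $p\in\zz$, $q\in\mathbb N$, and set $T=2\pi q$. Let $H(x_0,u)=x(T)$, where $x(t)$ is the solution of (\ref{eq}) with $x(0)=x_0$. If $H(x_0,u)=x_0+2\pi p$ for some $x_0$, then $x(t+T)=x(t)+2\pi p$, so the rotation number is $r$.

The right-hand side of (\ref{eq}) is continuous in $t$ and holomorphic in $x$ in a strip around $\rr$. By the standard theorems on dependence on parameters \cite[chapter 1, sections 7, 8]{CL}, the function $H$ is therefore analytic when $u$ ranges over any finite-dimensional subspace of $C$. Solving the variational equation $\dot z=v'(x(t))z+h(t)$, $z(0)=0$, we get
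\begin{equation}\label{var}
\frac d{ds}\Big|_{s=0}H(x_0,u+sh)=\int_0^T \exp\Big(\int_t^Tv'(x(\tau))\,d\tau\Big)h(t)\,dt,\qquad h\in C.
\end{equation}

\section{Existence of phase-lock areas: Proof of Theorem \ref{main}}

\subsection{A sufficient condition for phase-lock}

\begin{proposition}\label{pa}
For every $x_0\in\rr$ and $u\in C$ there is a unique number $a=a(x_0,u)$ such that $H(x_0,u+a)=x_0+2\pi p$. It is $1$-Lipschitz in $u$. For every $h\in C$ the function $s\mapsto a(x_0,u+sh)$ is analytic on $\rr$, and
\begin{equation}\label{da}
\frac d{ds}\Big|_{s=0}a(x_0,u+sh)=-\int_0^T\xi(t)h(t)\,dt.
\end{equation}
Here $\xi$ is the positive function determined by
\begin{equation}\label{xi}
\dot\xi=-v'(x(t))\,\xi,\qquad \int_0^T\xi(t)\,dt=1,
\end{equation}
and $x(t)$ is the solution with initial value $x_0$ and forcing term $u+a(x_0,u)$.
\end{proposition}

\begin{proof}
The function $A\mapsto H(x_0,u+A)$ has positive derivative, by (\ref{var}) with $h=1$. It differs from $AT$ by a bounded quantity, since $v$ and $u$ are bounded. Hence it is an increasing bijection of $\rr$, and $a$ is well defined. The implicit function theorem, applied to $H(x_0,u+sh+A)$, gives analyticity in $s$ and formula (\ref{da}), with $\xi$ equal to the exponential in (\ref{var}) divided by its integral over $[0,T]$. This $\xi$ satisfies (\ref{xi}). Finally, the derivative (\ref{da}) has modulus at most $\|h\|$ for every $u$, which gives the Lipschitz property.
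\end{proof}

\begin{definition}
A function $u\in C$ is {\it $r$-locking} if $a(x_0,u)\neq a(y_0,u)$ for some $x_0,y_0\in\rr$.
\end{definition}

\begin{proposition}\label{plock}
If $B_0f$ is $r$-locking, then family (\ref{fam}) has an $r$-th phase-lock area, whose interior meets the line $B=B_0$.
\end{proposition}

\begin{proof}
Choose $x_0$, $y_0$, $A_0$ with $a(x_0,B_0f)<A_0<a(y_0,B_0f)$. The inequalities
$$H(y_0,A+Bf)-y_0<2\pi p<H(x_0,A+Bf)-x_0$$
hold at $(A_0,B_0)$ by monotonicity in $A$, and hence for all nearby $(A,B)$. For each such $(A,B)$ the intermediate value theorem gives a point $z$ with $H(z,A+Bf)=z+2\pi p$. Thus $\rho(A,B)=r$.
\end{proof}

\subsection{Nowhere differentiable forcing and existence of locking functions}

\begin{lemma}\label{key}
For every $r=\frac pq$ the space $C$ contains an $r$-locking function.
\end{lemma}

\begin{proof}
Suppose the contrary: $a(x_0,u)$ is independent of $x_0$ for every $u\in C$. Fix a nowhere differentiable $u\in C$, for example Weierstrass' function $\sum_{k\geq0}2^{-k}\cos(13^kt)$. After adding a constant to $u$ we have $a(\cdot,u)\equiv0$.

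Let $x(t)$, $y(t)$ be any two solutions of (\ref{eq}), and let $\xi(t)$, $\eta(t)$ be the corresponding positive functions (\ref{xi}). For an analytic function $w:S^1\to\cc$ and $t\in[0,2\pi]$ set
$$L_w(t)=\sum_{j=0}^{q-1}\Big(\xi(t_j)\,w(x(t_j))-\eta(t_j)\,w(y(t_j))\Big),\qquad t_j=t+2\pi j.$$
Each $L_w$ is of class $C^1$, since $x$, $y$, $\xi$, $\eta$ are. Consider the vector space
$$W=\{w \ | \ L_w\equiv0\}.$$

{\it Step 1: $1\in W$.} For every $h\in C$ we have $a(x(0),u+sh)=a(y(0),u+sh)$ for all $s$. By (\ref{da}) and the periodicity of $h$,
$$0=\int_0^T(\xi-\eta)h\,dt=\int_0^{2\pi}L_1h\,dt.$$
As $h$ is arbitrary, $L_1\equiv0$.

\smallskip
{\it Step 2: if $w\in W$, then $w'\in W$ and $[v,w]:=vw'-v'w\in W$.} Equations (\ref{eq}), (\ref{xi}) and the equality $u(t_j)=u(t)$ give
$$0=\dot L_w=L_{[v,w]}+u\,L_{w'}.$$
If $L_{w'}\not\equiv0$, then $u=-L_{[v,w]}/L_{w'}$ on some interval, so $u$ is differentiable there. This is impossible. Hence $L_{w'}\equiv0$, and then $L_{[v,w]}\equiv0$.

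\smallskip
{\it Step 3: $e_{jl}\in W$ for all $j\in\zz$.} Let $w\in W$, and fix $t$. The function $s\mapsto L_{w(\cdot+s)}(t)$ is a finite linear combination of translates of $w$, so it is analytic on $S^1$. Its derivatives at $s=0$ are the numbers $L_{w^{(m)}}(t)$, $m\geq0$, which vanish by Step 2. So this function is zero. Its $k$-th Fourier coefficient is $\widehat w(k)L_{e_k}(t)$. Thus $e_k\in W$ whenever $w\in W$ and $\widehat w(k)\neq0$.

If $e_k\in W$, then by Step 2 we can apply this to
$$w=[v,e_k]=\sum_m i(k-m)\,\widehat v(m)\,e_{k+m}.$$
We obtain the following rule:
$$e_k\in W,\quad \widehat v(m)\neq0,\quad m\neq k\qquad\Longrightarrow\qquad e_{k+m}\in W.$$
Start from $e_0=1$ and use the rule once with $m=n$, then $j\geq0$ times with $m=l$, and once with $m=-n$:
$$0\ \to\ n\ \to\ n+l\ \to\ \cdots\ \to\ n+jl\ \to\ jl.$$
All these moves are allowed by (\ref{harm}), because $0<l<n$. Hence $e_{jl}\in W$ for $j\ge0$. The case $j<0$ follows by complex conjugation.

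\smallskip
{\it Step 4: contradiction.} By Step 3, the space $W$ contains the function
$$P(z)=\prod_{j=0}^{q-1}\Big(1-\cos\big(lz-l\,x(2\pi j)\big)\Big),$$
which is a trigonometric polynomial in $lz$. It is nonnegative, has finitely many zeros on $S^1$, and vanishes at $x(2\pi j)$ for $0\leq j<q$. It does not depend on the solution $y$, which has been arbitrary so far. Choose $y$ with $P(y(0))>0$. Then
$$0=L_P(0)=-\sum_{j=0}^{q-1}\eta(2\pi j)\,P(y(2\pi j))<0.$$
This contradiction proves the lemma.
\end{proof}

\subsection{An analytic function locking all rational rotation numbers}

\begin{proof}[Proof of Theorem \ref{main}]
Let $E$ be the real Banach space of functions $f\in C$ with finite norm
$$\|f\|_E=\sum_k|\widehat f(k)|\,e^{|k|}\geq\|f\|.$$
Its elements are analytic, and it contains all real trigonometric polynomials. For $r\in\qq$ let $U_r\subset E$ be the set of $r$-locking functions in $E$.

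The $r$-locking functions form an open subset of $C$ by Proposition \ref{pa}. This subset is non-empty by Lemma \ref{key}, so it contains a trigonometric polynomial $g$. Thus $U_r$ is open in $E$, and $g\in U_r$.

Choose $x_0$, $y_0$ with $a(x_0,g)\neq a(y_0,g)$. For any $f\in E$ set $f_s=f+s(g-f)$. The function $a(x_0,f_s)-a(y_0,f_s)$ is analytic in $s\in\rr$ and is nonzero at $s=1$. Its zeros are therefore isolated, and $f_s\in U_r$ for all small $s\ne0$. Hence $U_r$ is dense in $E$.

By Baire's theorem there exists $f\in\bigcap_{r\in\qq}U_r$. By Proposition \ref{plock} with $B_0=1$, the corresponding family (\ref{fam}) has an $r$-th phase-lock area for every $r\in\qq$.
\end{proof}

\begin{remark}
The proof gives a dense $G_\delta$ set of suitable functions $f\in E$. For each of them and each $r$, some analytic function $B\mapsto a(x_0,Bf)-a(y_0,Bf)$ is nonzero at $B=1$, and so has only isolated zeros. By Proposition \ref{plock}, for all but countably many $B_0$ the line $B=B_0$ meets the interior of the $r$-th phase-lock area for every $r\in\qq$.
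\end{remark}

\end{document}
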